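\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\newcommand{\PP}{\mathfrak P}
\newcommand{\EL}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bt}{\bar\tau}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\spn}{span}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Jacobi operators with parallel eigenspaces]{Jacobi operators with parallel eigenspaces, Killing tensors and warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, near generic points and in every dimension, the Riemannian manifolds whose Jacobi operators have parallel eigenspaces along all geodesics, the $\PP$-spaces of Berndt and Vanhecke. They are built by iterated warped products from surfaces, symmetric spaces, Levi-Civita metrics and quotients of space forms by a Killing field. It follows that every curvature homogeneous $\PP$-space is locally symmetric.
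\end{abstract}

\maketitle

\section{Introduction}

Along a geodesic of a symmetric space the Jacobi equation falls apart into scalar equations with constant coefficients, because the Jacobi operator $R_v=R(\cdot,v)v$ has parallel eigenspaces and constant eigenvalues. In 1992 Berndt and Vanhecke \cite{BV} proposed to study these two properties separately. The first one leads to the \emph{$\PP$-spaces}, which we define by
\[
 [R_v,R_v']=0\quad\text{for all }v\in TM,\qquad R'_v=(\nabla_vR)(\cdot,v)v .
\]
This holds whenever $R_v$ is diagonalised by a parallel frame along each geodesic, and for analytic metrics the two conditions are equivalent \cite{BV}.

Every surface is a $\PP$-space, and the three-dimensional ones were classified in \cite{BV}. Boeckx \cite{Boe} determined the semi-symmetric $\PP$-spaces. Ivanov and Petrova \cite{IP} found the conformally flat ones in dimension four, and pointed out that the local classification problem is unsolved in higher dimensions. Even homogeneous $\PP$-spaces have been studied only within special classes, such as Damek-Ricci spaces \cite{BTV} and solvable groups of Iwasawa type and algebraic rank one \cite{Dru}, where they turn out to be symmetric. Recently the notion has reappeared in the study of oscillatory integrals on manifolds \cite{DGG}.

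In this paper we solve the classification problem in all dimensions.

\begin{mthm}
A smooth Riemannian manifold of dimension $n\ge3$ is a $\PP$-space if and only if every point of a dense open subset has a neighbourhood of one of the following types:
\begin{enumerate}
\item a locally symmetric space;
\item a Levi-Civita metric $\sum_i\prod_{j\ne i}|X_i(x^i)-X_j(x^j)|\,(dx^i)^2$;
\item a Killing quotient, that is, the quotient of an $(n+1)$-dimensional Riemannian or Lorentzian space of constant curvature by a Killing field;
\item a warped product $B\times_\phi N$ with $\dim B\ge1$ and $\dim N\ge2$, where $N$ and $B\times_\phi\mathbb R$ are $\PP$-spaces.
\end{enumerate}
\end{mthm}

Both $\PP$-spaces in (4) have dimension less than $n$, so the theorem gives a recursive construction of all $\PP$-spaces. As a corollary, every locally homogeneous $\PP$-space, and even every curvature homogeneous one, is locally symmetric.

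In the proof we regard $R_v$ as a Killing tensor on the unit sphere of each tangent space. When its eigenspaces form an integrable net, we can use the classification of separation coordinates on spheres by Kalnins and Miller \cite{KM}, in the form given by Sch\"obel and Veselov \cite{SV}. The failure of integrability involves three eigenspaces at a time, and along a geodesic it obeys an overdetermined system of ordinary differential equations. This system has two kinds of solutions (Section~\ref{sec:ties}). One kind never occurs on a Riemannian manifold (Section~\ref{sec:exc}), while the other leads to types (1), (3) and (4) (Section~\ref{sec:reg}).

\section{Jacobi operators, Killing tensors and examples}

\subsection{Calculus on the tangent bundle}

We consider functions and tensors depending on $v\in TM$. We write $V_w$ and $H_w$ for their vertical and horizontal derivatives, and $F'=H_vF$ for the derivative along geodesics. The symbols $\grad$ and $\Hess$ refer to the flat fibres of $TM$. Formulas are evaluated at $|v|=1$ and on vectors parallel along the geodesic, and vectors are identified with covectors. The operator $V$ commutes with $V$ and $H$, and
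\begin{equation}\label{comm}
 V_w(F')=(V_wF)'+H_wF,\qquad H_w(F')=(H_wF)'-V_{R_vw}F+R(w,v)\cdot F .
\end{equation}
The Euler-Lagrange expression of a function $F$ is the vector $\EL(F)$ given by $\ip{\EL(F)}w=(V_wF)'-H_wF$. If $F$ is a $1$-form, then $\EL(F)=dF(v,\cdot)$. A function homogeneous of degree one with $\EL(F)=0$ is called a \emph{Hamel function}. The last assertion below is a part of the classical Helmholtz conditions, see \cite{CMS}.

\begin{prop}\label{helm}
We have $\EL(F')=(\grad F)''+R_v\grad F$, and $(\Hess F)'$ is the symmetric part of $V\EL(F)$. The Hessian of a Hamel function is parallel along geodesics and commutes with $R_v$.
\end{prop}
\begin{proof}
The first two identities follow from \eqref{comm}. If $\EL(F)=0$, the skew part of $V\EL(F)$ shows that $H_xV_yF$ is symmetric in $x,y$. By \eqref{comm} and the first Bianchi identity, the skew part of $H\EL(F)$ then reduces to $[\Hess F,R_v]$.
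\end{proof}

\subsection{Killing tensors and separation coordinates}

For an algebraic curvature tensor $R$ on $\mathbb R^n$, the operators $R_v$ on $v^\perp$ form a Killing tensor on $S^{n-1}$ \cite{MMS}. For a symmetric operator $L$ we denote by $L_v$ its compression to $v^\perp$.

\begin{thm}[\cite{Eis,KM,SV}]\label{sep}
Suppose that on an open subset of $S^{n-1}$, $n\ge3$, the tensor $R_v$ has simple eigenvalues and hypersurface orthogonal eigenlines. Then these are the coordinate lines of separation coordinates, and up to an isometry one of the following holds.
\begin{enumerate}
\item The coordinates are elliptic. The eigenlines are those of $L_v$, where $L$ is diagonal with distinct entries $l_i$, and $R$ is diagonal in the basis $e_i\wedge e_j$, with entries of the Gaudin form $K_{ij}=(b_i-b_j)/(l_i-l_j)$.
\item The coordinates are a composition $(y_1\boldsymbol x_1,\dots,y_k\boldsymbol x_k)$ of coordinates $\boldsymbol y$ on $S^{k-1}$, $2\le k<n$, and coordinates $\boldsymbol x_i$ on spheres $S^{n_i-1}$.
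\end{enumerate}
\end{thm}

\subsection{The four types}

By Levi-Civita's theorem \cite{LC,BM}, a metric is locally of type (2) if and only if it carries a symmetric operator field $L$ with simple eigenvalues and a vector field $\xi$ such that
\begin{equation}\label{sckt}
 \nabla_vL=v\odot\xi:=v\otimes\xi+\xi\otimes v .
\end{equation}
Here $L=\operatorname{diag}(X_i)$. After adding a constant, $L$ is positive, and the metric $\bar g=(\det L)^{-1}g(L^{-1}\cdot,\cdot)$ has the same unparametrised geodesics as $g$.

For type (3) consider $\tilde g=g\pm\phi^2(dx^0+A)^2$, with a function $\phi>0$ and a $1$-form $A$ on $M$. Put $\omega=\frac12\phi\,dA$ and $\lambda=d\log\phi$. By O'Neill's formulas \cite{ON}, the curvature components of $\tilde g$ with at most one vertical argument are those of constant curvature $\kappa$ if and only if
\begin{gather}
 R_v=\kappa\pm3\,\omega v\otimes\omega v\quad\text{on }v^\perp,\label{kk1}\\
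 (\nabla_w\omega)(x,y)=-\lambda(w)\omega(x,y)-\lambda(x)\omega(w,y)-\lambda(y)\omega(x,w).\label{kk2}
\end{gather}

\begin{prop}\label{examples}
Metrics of types (1)--(3) are $\PP$-spaces. A warped product $B\times_\phi N$ is a $\PP$-space if and only if $N$ and $B\times_\phi\mathbb R$ are.
\end{prop}
\begin{proof}
Type (1) is clear. For type (2), $\bar g(v,v)^{1/2}$ is a Hamel function. Its Hessian on $v^\perp$ is proportional to $L_v^{-1}$, which generically has simple spectrum, so Proposition~\ref{helm} applies. For type (3), equation \eqref{kk2} gives $(\omega v)'=-2\lambda(v)\omega v$.

A generic geodesic of $B\times_\phi N$ lies in the totally geodesic submanifold $B\times_\phi\gamma$, where $\gamma$ is a geodesic of $N$. The normal bundle of this submanifold is $\dot\gamma^\perp\subset TN$. On it, parallel transport is that of $N$ up to scale, and the Jacobi operator is a positive multiple of that of $N$ plus a scalar.
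\end{proof}

From now on, \emph{warped} means a warped product with $\dim B\ge1$ and $\dim N\ge2$. Let $U$ be a distribution with $2\le\operatorname{rk}U<n$, and put $S(w,x)=(\nabla_wx)^\perp$ for sections $x$ of $U$. By Hiepko's theorem \cite{Hie}, $M$ is locally warped if $S(w,x)=\ip wx\,Y$ for a field $Y\perp U$ that is parallel in $U^\perp$ along $U$.

\begin{prop}\label{warped}
If $U\cap v^\perp$ is $R_v$-invariant and parallel along geodesics for all $v$ in an open subset of $TM$, then $M$ is locally warped over the base of this subset.
\end{prop}
\begin{proof}
Both $S(v,x)$ and $(R_vx)^\perp$ vanish on an open part of the irreducible quadric $\ip vx=0$ in $T_pM\times U_p$, hence on all of it. Thus $S(v,x)=\ip vx\,Y$. For orthonormal $x,y\in U$ the Codazzi equation gives $\nabla^\perp_xY=(R_yx)^\perp=0$.
\end{proof}

\section{Branches and ties}\label{sec:ties}

Let $M$ be a $\PP$-space of dimension $n\ge3$. We work on a small open cone $\mathcal U\subset TM$, which we shrink whenever convenient. In particular, each of the finitely many tensors considered below vanishes either everywhere or nowhere on $\mathcal U$. A conclusion about $M$ refers to some open subset of the base of $\mathcal U$. This suffices, as $\mathcal U$ can be chosen over any open subset of $M$.

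\subsection{The structure equations}

On $\mathcal U$ the eigenspace decomposition $v^\perp=\bigoplus E_a$ of $R_v$ is smooth, with distinct eigenvalues $\mu_a$. We call the indices $a$ \emph{branches}. The $\PP$-condition says that the projectors onto the $E_a$ are parallel along geodesics.

For a section $y$ of $E_b$ let $\Gamma_wy$ be the component of $V_wy$ orthogonal to $E_b$. We always extend vectors to sections with $V_wy=\Gamma_wy$ at the point considered. Put
\[
 \Gamma(x;y,z)=\ip{\Gamma_xy}z,\qquad r(x;y,z)=\ip{R(x,v)y}z .
\]
Let $x\in E_a$, $y\in E_b$ and $z\in E_c$. Applying \eqref{comm} to the projector onto $E_b$ gives, for $b\ne c$, that $\ip{H_xy}z=-\Gamma(x;y,z)'$ and
\begin{equation}\label{s1}
 \Gamma(x;y,z)''+\mu_a\Gamma(x;y,z)=r(x;y,z).
\end{equation}
The definition of $R_v$ and the second Bianchi identity give
\begin{gather}
 \ip{(V_xR_v)y}z=r(z;x,y)-r(y;z,x),\label{s2}\\
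 \ip{(H_xR_v)y}z-\ip{(H_yR_v)x}z=r(z;x,y)'.\label{s3}
\end{gather}
Here $\ip{(V_xR_v)y}z$ equals $(\mu_b-\mu_c)\ip{V_xy}z$ for $b\ne c$ and $(V_x\mu_b)\ip yz$ for $b=c$, and likewise for $H_x$.

The cyclic sums of $r$ and of \eqref{s2} vanish. Hence $\mu_a$ is constant along $E_a$, and $r$ vanishes on $E_a$. For $x,y\in E_a$ and $z\in E_c$, $c\ne a$, we also get
\begin{equation}\label{eta}
\begin{gathered}
 \Gamma(x;y,z)=\ip xy\eta_a(z)+\Omega_z(x,y),\qquad V_z\mu_a=-2(\mu_a-\mu_c)\eta_a(z),\\
 r(x;y,z)=(\mu_a-\mu_c)\bigl(\ip xy\eta_a(z)-\tfrac13\Omega_z(x,y)\bigr),\\
 r(z;x,y)=\tfrac23(\mu_a-\mu_c)\Omega_z(x,y),
\end{gathered}
\end{equation}
where $\Omega_z$ is skew and $\eta_a\perp v,E_a$. We write $\eta_{ac}$ for the component of $\eta_a$ in $E_c$. By \eqref{s1}, \emph{$\eta_a$ is a Jacobi field along every geodesic}. For a unit section $x$ of $E_a$,
\begin{equation}\label{hess}
 \Hess F(x,x)=V_x(V_xF)+\ip{\grad F}{v-\eta_a}.
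\end{equation}

\begin{definition}
Three distinct branches form a \emph{tie} $(a,b,c)$ if $\Gamma\ne0$ on $E_a\times E_b\times E_c$ in some order. Two distinct branches form a \emph{tie} $(a,a,c)$ if $\Omega_z\ne0$ on $E_a$ for some $z\in E_c$. Distinct branches occurring in a common tie are \emph{tied}.
\end{definition}

For $x\in E_a$, $y\in E_b$, $a\ne b$, and $w\perp v$ we have
\begin{equation}\label{rcirc}
 r(w;x,y)=(\mu_a-\mu_b)\bigl(\ip wx\eta_a(y)+\ip wy\eta_b(x)\bigr)+r^\circ(w;x,y),
\end{equation}
where $r^\circ$ is the contribution of the ties containing $a$ and $b$.

\begin{prop}\label{quad}
Let $x,y,z,w$ lie in $E_a,E_b,E_c,E_d$ respectively.
\begin{enumerate}
\item If $c\ne d$ and $\Gamma$ vanishes identically on $(E_a+E_b)\times E_c\times E_d$, then
\begin{equation}\label{cod}
 \ip{\Gamma_xz}{\Gamma_yw}-\ip{\Gamma_yz}{\Gamma_xw}=\Gamma(\Gamma_xy-\Gamma_yx;z,w).
\end{equation}
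\item If $|w|=1$, $w\perp x,y$ and $(a,b,d)$ is not a tie, then
\begin{equation}\label{eis}
 r(\eta_d;x,y)+r(w;\Gamma_wx,y)+r(w;x,\Gamma_wy)=0.
\end{equation}
If there are no ties $(d,a,\cdot)$ or $(d,b,\cdot)$ at all, this becomes
\begin{equation}\label{eis2}
 r(\eta_d;x,y)=(\mu_a-\mu_b)\eta_d(x)\eta_d(y).
\end{equation}
\item Let $\grad\log\alpha=v-\xi$ with $\xi-\eta_a\in E_a$. If $a\ne b$ and $\Hess\alpha(x,y)=0$, then
\begin{equation}\label{bd}
 r^\circ(\xi;x,y)=-(\mu_a-\mu_b)\eta_b(x)\eta_a(y).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
(1) Pair $V_xV_yz-V_yV_xz=V_{[x,y]}z$ with $w$.

(2) The left side of \eqref{eis} is the derivative $V_w$ of $r(w;x,y)$. This function is a combination of $\ip wx$ and $\ip wy$, which vanish at the point together with their first derivatives. Under the stronger assumption $\Gamma_wx=-\eta_d(x)w$ and $\Gamma_wy=-\eta_d(y)w$.

(3) By \eqref{eta}, $\grad\mu_a=2(\mu_a-R_v)\grad\log\alpha$. Since $(V_xR_v)y-(V_yR_v)x=3R(y,x)v$, the symmetry of $\Hess\mu_a(x,y)$ reads $r(\xi;x,y)=(\mu_a-\mu_b)\xi(x)\xi(y)$. Now use \eqref{rcirc} and $\xi(y)=\eta_a(y)$.
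\end{proof}

\subsection{Variation of the eigenvalues}

Along a geodesic let $\Pi_a$ be the solution space of $f''+\mu_af=0$. Products of solutions span the kernel of
\[
 K_a=\tfrac12\partial^3+2\mu_a\partial+\mu_a' .
\]
For a Jacobi field $fw$, with $w\in E_d$ and $f\in\Pi_d$, the variation $\delta=fH_w+f'V_w$ of functions commutes with the prime, by \eqref{comm}. In particular, $V_w$ maps first integrals to $\Pi_d$. For $a\ne d$, equation \eqref{s3} gives $H_w\mu_a=-(\mu_a-\mu_d)'\eta_a(w)-2(\mu_a-\mu_d)\eta_a(w)'$. As $K_d(\eta_a(w)f)=0$, we obtain
\begin{equation}\label{var}
 \delta\mu_a=-K_a\bigl(\eta_a(w)f\bigr)\quad(a\ne d),\qquad \delta\mu_d=\nu_d(w)f,\qquad \nu_d(w):=H_w\mu_d .
\end{equation}
We call $d$ \emph{marked} if $\nu_d\ne0$. By \eqref{s3}, a marked branch has $\dim E_d=1$.

We shall often change the parameter along the geodesics. A quantity $F$ has \emph{weight} $k$ if $F\,dt^k$ is invariant. The elements of $\Pi_a$ and the components of $\Gamma$ on $v^\perp$ have weight $-\frac12$, while $r$ and $\nu$ have weights $\frac32$ and $\frac52$. The operator $V_w$ lowers the weight by $\frac12$. The $\mu_a$ transform with a Schwarzian derivative, so as to preserve $\Pi_a$, and their differences have weight $2$. The equations for $\Gamma$, $r$ and $\mu$ keep their form under this change.

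The operator $K_a$ describes the effect of an infinitesimal reparametrisation on $\mu_a$. Suppose that the new parameter $s$ is a function on $\mathcal U$, and that in this parameter $\mu_a$ is a fixed function of $s$ plus a first integral $\kappa_a$. Then
\begin{equation}\label{rep}
 \delta\mu_a=K_a(\delta s)+\delta\kappa_a .
\end{equation}
Identities between explicit functions of a parameter extend analytically to all its complex values. We fix any determination of square roots and allow complex constants.

\subsection{The two kinds of ties}

For a tie of three distinct branches put $\Gamma_a=\Gamma(x;y,z)$, $\Gamma_b=\Gamma(y;z,x)$ and $\Gamma_c=\Gamma(z;x,y)$.

\begin{prop}\label{ties}
Every tie is of one of the following kinds, where $N$ is a trilinear form that is parallel along geodesics.
\begin{enumerate}
\item \emph{Regular.} In some parameter $s$ the eigenvalues of the tie are non-zero constants. For a tie $(a,b,c)$, each of $\Gamma_a,\Gamma_b,\Gamma_c$ is a non-zero constant multiple of $N(x,y,z)$. For a tie $(a,a,c)$, the form $\Omega_z$ is constant and $\mu_c=4\mu_a$.
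\item \emph{Exceptional.} The branches are distinct and, after relabelling, in some parameter $\tau$ and with $\bt=1-\tau$,
\begin{gather*}
 \mu_a=-\tfrac34\tau^{-2},\qquad\mu_b=-\tfrac34\bt^{-2},\qquad\mu_c=0,\\
 (\Gamma_a,\Gamma_b,\Gamma_c)=\sqrt{\tau\bt}\,(\tau^{-1},\bt^{-1},1)\,N(x,y,z).
\end{gather*}
\end{enumerate}
\end{prop}
\begin{proof}
For a tie $(a,a,c)$, equation \eqref{s3} says that $(\mu_a-\mu_c)\Omega_z(x,y)^4$ is constant. Choose $s$ so that $\mu_a-\mu_c$ is constant. Then \eqref{s1} gives $\mu_c=4\mu_a$.

For three distinct branches put $\Delta_a=\mu_b-\mu_c$, and so on cyclically. Equations \eqref{s1}--\eqref{s3} become
\begin{equation}\label{ode}
 \sum\Delta_a\Gamma_a=0,\qquad 3(\Gamma_a''+\mu_a\Gamma_a)=\Delta_b\Gamma_b-\Delta_c\Gamma_c,\qquad 4\Delta_a\Gamma_a'+\Delta_a'\Gamma_a=Q,
\end{equation}
with the same $Q$ for all cyclic permutations. Summing gives $Q=\sum\Delta_a\Gamma_a'=-\sum\Delta_a'\Gamma_a$. The components of a non-zero solution are not all equal, since then the second equation would make the $\mu$'s equal. So $Q=0$ if and only if the ratios of the $\Delta$'s are constant.

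If $Q=0$, choose $s$ so that the $\Delta$'s are constant. Then the $\Gamma$'s and the $\mu$'s are constant, and
\[
 \sum\mu_a\Gamma_a=0,\qquad\mu_c\Gamma_c-\mu_b\Gamma_b=\Delta_a\Gamma_a .
\]
If $\Gamma_a=0$ or $\mu_a=0$, these equations force all three $\Gamma$'s to vanish. Hence the solutions form a line, and the tie is regular.

Let $Q\ne0$. The first equation in \eqref{ode} means that $\mu_a=k\Gamma_a+\mu$, with $k$ and $\mu$ independent of the index. As $k$ has weight $\frac52$, we may assume $k=1$. The third equations form a linear system for the $\Gamma_a'$ with determinant $60\Delta_a\Delta_b\Delta_c$. In terms of the elementary symmetric functions $e_i$ of the $\Gamma$'s, its solution is
\[
 \Gamma_a'=\vartheta P_a,\qquad P_a=20\Gamma_a^2-12e_1\Gamma_a+5e_2,\qquad\vartheta\ne0 .
\]
The derivation $D=\sum P_a\,\partial/\partial\Gamma_a$ satisfies
\begin{gather*}
 De_1=8e_1^2-25e_2,\qquad De_2=6e_1e_2-60e_3,\qquad De_3=5e_2^2-16e_1e_3,\\
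 DP_a=80e_1\Gamma_a^2+(48e_1^2-300e_2)\Gamma_a+500e_3-30e_1e_2 .
\end{gather*}
The second equation in \eqref{ode} reads $\vartheta'P_a+\vartheta^2DP_a+\mu\Gamma_a=\frac23e_2-e_1\Gamma_a$. This is a quadratic equation in $\Gamma_a$ with three distinct roots. Its leading and constant coefficients give
\[
 \vartheta'=-4e_1\vartheta^2,\qquad 75\vartheta^2(10e_3-e_1e_2)=e_2 .
\]
Differentiating the last relation and eliminating $\vartheta$, we find
\[
 0=e_2^3-4e_1e_2e_3+8e_3^2=-(e_2-2\Gamma_a\Gamma_b)(e_2-2\Gamma_b\Gamma_c)(e_2-2\Gamma_c\Gamma_a).
\]
Since $Q\ne0$, no $\Gamma$ vanishes identically and their ratios are not constant. After relabelling, $1/\Gamma_c=1/\Gamma_a+1/\Gamma_b$.

In the parameter $\tau=\Gamma_c/\Gamma_a$ the $\Gamma$'s are $G\cdot(\tau^{-1},\bt^{-1},1)$ and the $\Delta$'s are $k\cdot(\tau^2,-\bt^2,1-2\tau)$, for some functions $G$ and $k$. The differences of the second equations in \eqref{ode} give
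\[
 G'/G=\tau^{-1}+\tfrac23k\tau\bt=-\bt^{-1}-\tfrac23k\tau\bt .
\]
So $G$ is proportional to $\sqrt{\tau\bt}$, $k=-\frac34(\tau\bt)^{-2}$ and $\mu_c=k/3-G''/G=0$. The eigenvalues determine $(\tau/\bt)^2$, so by multilinearity one $\tau$ serves for all $x,y,z$.
\end{proof}

Any two distinct branches of a regular tie determine its parameter $s$ up to an affine change. If $\mu_e$ is constant in this parameter, we denote the constant by $\kappa_e=-\beta_e^2$. For $\kappa_e\ne0$, equations \eqref{var} and \eqref{rep} give
\begin{equation}\label{regvar}
 \delta s+\eta_e(w)f\in-\frac{\delta\kappa_e}{2\kappa_e}\,s+\spn(1,e^{\pm2\beta_es}),
\end{equation}
unless $w\in E_e$ and $e$ is marked.

\begin{prop}\label{marked}
A marked branch $c$ occurs in at most one regular tie, and this tie has the form $(a,a,c)$.
\end{prop}
\begin{proof}
Let $a\ne c$ occur in the tie, and let $w\in E_c$. Apply $K_c$ to \eqref{regvar} for $e=a$. This gives $\nu_c(w)e^{\pm\beta_cs}\in\spn(1,e^{\pm2\beta_as})$ for both signs. Hence $\kappa_c=4\kappa_a$ and $\nu_c$ is constant. So $\nu_c$ determines $s$, and then $a$.
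\end{proof}

\section{Exceptional ties}\label{sec:exc}

\subsection{Families}

A \emph{family} is the parameter $\tau$ of an exceptional tie, taken up to affine changes along each geodesic. It is determined by the function $h=-\tau''/2\tau'$ on $\mathcal U$. Its \emph{top} is the branch $c$ with $\mu_c=0$. Its \emph{members} are the branches $d$ with
\[
 \mu_d=-\tfrac34p_d^2,\qquad p_d=(\tau-t_d)^{-1},
\]
where $t_d$ is a first integral. We regard $p_d$ as a function on $\mathcal U$ of weight one. Given two members $a$ and $b$, we can normalise $t_a=0$ and $t_b=1$. Then
\[
 \Pi_a=\spn(\tau^{-1/2},\tau^{3/2}),\qquad\ker K_a=\spn(\tau^{-1},\tau,\tau^3),
\]
and the same holds for $b$ with $\bt$ in place of $\tau$.

\begin{prop}\label{famvar}
In this normalisation let $\psi=\delta\tau$ be the variation along $fw$, $w\in E_d$.
\begin{enumerate}
\item The top is unmarked, and $\zeta=\eta_{bc}-\eta_{ac}$ is constant along geodesics. If $d=c$, then $\psi=-\eta_a(w)f-\zeta(w)f(1)\tau$.
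\item If $d=a$, then $\nu_a(w)=-\frac92\epsilon\tau^{-5/2}$ and $\eta_c(w)-\eta_b(w)=\epsilon\tau^{3/2}$ for a first integral $\epsilon$. Moreover, $\psi+\eta_c(w)f$ equals $\epsilon(4\tau-3)$ for $f=\tau^{-1/2}$ and $\epsilon(3\tau^2-2\tau)$ for $f=\tau^{3/2}$.
\item If $d$ is neither the top nor a member, then $\eta_a(w)=\eta_b(w)=\eta_c(w)$ and $\psi=-\eta_c(w)f$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{var} and \eqref{rep}, $\psi+\eta_e(w)f\in\ker K_e$ for $e\in\{a,b,c\}$, $e\ne d$. Also $K_d\psi=\nu_d(w)f$ whenever $\mu_d$ is a fixed function of $\tau$.

(1) The conditions for $a$ and $b$ show that $\psi$ is a cubic polynomial. So $\nu_c(w)f=\frac12\psi'''$ is constant for both $f=1$ and $f=\tau$. Hence $\nu_c=0$ and $\psi$ is quadratic. Then $\psi+\eta_a(w)f$ is a multiple of $\tau$ and $\psi+\eta_b(w)f$ is a multiple of $\bt$, which gives the claim.

For $d\ne c$ put $q(f)=\psi+\eta_c(w)f$ and $\zeta_e=\eta_c(w)-\eta_e(w)\in\Pi_d$. Then $q(f)$ is a quadratic polynomial, and $q(f)-\zeta_ef\in\ker K_e$ for $e\in\{a,b\}$, $e\ne d$.

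(2) As $\zeta_b\tau^{-1/2}$ has no pole at $0$, we have $\zeta_b=\epsilon\tau^{3/2}$. It follows that $q(\tau^{-1/2})=\epsilon\tau+j_1\bt$ and $q(\tau^{3/2})=\epsilon(3\tau^2-2\tau)+j_2\bt$. Now $K_aq(f)=\nu_a(w)f$ gives $j_1=-3\epsilon$, $j_2=0$ and the value of $\nu_a$.

(3) If $\zeta_a=\zeta_b=0$, then $q(f)\in\ker K_a\cap\ker K_b=0$, as claimed. Suppose that $\zeta_a\ne0$. Then $\zeta_a\Pi_d\subset\spn(\tau^{-1},\dots,\tau^3)$. For a suitable $f\in\Pi_d$ we have $\zeta_a^{-2}=(f/\zeta_a)'$, so this rational function has no residues. Up to a factor, $\zeta_a^2$ is therefore one of
\[
 \tau^j\ (j\ne1),\quad(\tau-t)^2,\quad(\tau-t)^3,\quad(\tau^2-t^2)^2/\tau,\quad(\tau-t)^3/\tau,\quad(\tau-t)^4/\tau,
\]
with $t\ne0$. In the first four cases $d$ is the top or a member.

In the last two cases $q(\zeta_a)$ has a non-zero $\tau^2$-term. So it is not in $\ker K_b$, and $\zeta_b\ne0$. The same list then applies to $\zeta_b$ and $\bt$. Comparing the poles of $\mu_d$, we find $\mu_d=-\frac34(\tau\bt)^{-2}$, with $\zeta_a$ and $\zeta_b$ proportional to $f_1=\bt^{3/2}\tau^{-1/2}$ and $f_2=\tau^{3/2}\bt^{-1/2}$. Scale $w$ so that $\zeta_a=f_1$. The conditions on $q$ give $\zeta_b=f_2$, $q(f_1)=\bt(\tau-3)$ and $q(f_2)=\tau(\bt-3)$. Then
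\[
 K_dq(f_1)/f_1=-K_dq(f_2)/f_2\ne0,
\]
whereas both quotients must equal $\nu_d(w)$.
\end{proof}

For a marked member $d$, with unit vector $x_d$, put
\[
 Z_d=-\tfrac29\nu_d(x_d)/p_d=\epsilon_dp_d^{3/2},\qquad Z=\sum Z_dx_d,
\]
where $\epsilon_d$ is a first integral. For other branches put $Z_d=0$. To compute $V_w$ from $\delta$, we choose $f$ with $f=0$ and $f'=1$ at the given point. In the three cases of Proposition~\ref{famvar} this gives, respectively,
\begin{equation}\label{vtau}
 V_w\tau=-\zeta(w)\tau\bt,\qquad V_w\tau=\epsilon\tau^{1/2}\bt(2\tau-1),\qquad V_w\tau=0 .
\end{equation}
By \eqref{eta}, $\grad\log p_a$ has the components $-\eta_{ca}$ in $E_a$ and $-\eta_{ac}$ in $E_c$. For a member $e$ and $w\in E_d$, $d\ne c,e$, we then get
\begin{equation}\label{vp}
 V_wp_e=-\eta_c(w)p_e+\frac{Z(w)}{p_d^2}(p_e+p_d),\qquad
 \eta_c(w)-\eta_e(w)=\frac{Z(w)}{p_d^2}\,\frac{p_e}{p_e-p_d},
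\end{equation}
where the terms with $Z$ are absent unless $d$ is a marked member.

Finally, $p_a=(\log\tau)'$, $p_b=(\log\bt)'$ and, in arc length, $2h=-(\log p_a)'-p_a$. We apply Proposition~\ref{helm} to these. Along $E_a$ only the term $\tau^{1/2}$ contributes, and $(\partial^2+\mu_a)\tau^{1/2}=-\tau^{-3/2}$. As $a$ and $b$ are arbitrary members, we obtain
\begin{equation}\label{el}
 \EL(h)=\tfrac32Z,\qquad\EL(p_e)=-Z-2Z_ex_e .
\end{equation}

\subsection{Marked members}

\begin{prop}\label{shared}
A marked member $a$ of a family $\tau$, with $t_a=0$, is also a member of a second family. This family is $1/\tau$, and neither family has another marked member.
\end{prop}
\begin{proof}
Suppose first that $a$ belongs to two families. Since $\nu_a$ is proportional to $p_a^{5/2}$, they have the same $\log\tau$ up to an affine change. As $\mu_a=-1$ in the parameter $\log\tau$, the second family is $1/\tau$. The two have the same top, and $a$ is their only common member. Another marked member $d$ of either family would satisfy $\eta_{ad}\ne\eta_{cd}$ by \eqref{vp}. By Proposition~\ref{famvar}(3) it would belong to both, which is impossible. It remains to rule out a family with $m\ge1$ marked members, none of which belongs to a second family.

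\emph{Step 1: the sum of the functions $h$ over all families is a $1$-form.} Fix a point of $M$. The $\mu_a$ generate a Galois extension of the field of rational functions of $v$. It contains the entries of the projectors and of $\Gamma$, as well as all arc length derivatives $\mu_a^{(k)}$. Hence it contains $\tau$, $p_a$ and $h$ for each exceptional tie. A tie is exceptional exactly when the ratios of its $\Delta$'s have non-zero derivative. So the Galois group permutes the exceptional ties, and $\sum h$ is rational.

The $\mu_a^{(k)}$ are eigenvalues of the polynomial matrices $R_v^{(k)}$, so they are integral over the polynomial ring, and so is $p_a$. In arc length, $p_a'=-p_a(2h+p_a)$ and $h'=-h^2-\mu_c$. Therefore $(\mu_c-\mu_a)^{(k)}$ is $p_a^2$ times a polynomial of degree $k$ in $h$, with integral coefficients and a non-zero constant leading coefficient. By induction all $p_a^2h^k$ are integral. As the integral closure is a finite module, $h$ is integral. Thus $\sum h$ is a polynomial, homogeneous of degree one.

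By \eqref{el}, the sum $\hat Z$ of the fields $Z$ over all families has the form $\hat Z=\omega v$ with $\omega$ skew. Its components lie in marked branches. For sections $x$ and $w$, skewness means
\begin{equation}\label{skew}
 V_w\ip{\hat Z}x+V_x\ip{\hat Z}w=\ip{\hat Z}{\Gamma_wx+\Gamma_xw}.
\end{equation}
In particular $\ip{\hat Z}{\eta_e}=0$ for every unmarked $e$. If $m=1$, the family has an unmarked member $b$, and $\ip{\hat Z}{\eta_c-\eta_b}\ne0$ by \eqref{vp}. So $m\ge2$.

\emph{Step 2: the flow of $\hat Z$.} For a marked member $a$ and any other marked branch $d$ put
\[
 W_{da}=V_{x_d}Z_a+\eta_a(x_d)Z_a .
\]
Suppose $d$ is not a member. Then $a$ and $d$ are not tied, by Propositions \ref{marked} and \ref{famvar}(1). So $[x_d,x_a]=\eta_a(x_d)x_a-\eta_d(x_a)x_d$. Apply this to $\tau$, using $V_{x_d}\tau=0$ and $V_{x_a}\tau=Z_ap_a^{-2}\bt(2\tau-1)$. The result is $W_{da}=0$.

Suppose $d$ is a member. No tie has three marked branches, so \eqref{skew} gives $W_{da}=-W_{ad}$. Normalise $t_a=0$, $t_d=1$ and put $u=\tau-1$. By \eqref{vp}, and since $V_{x_d}\epsilon_a\in\Pi_d$, there are constants $C_i$ with
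\begin{align*}
 W_{da}&=\epsilon_a\epsilon_d\,\tau^{-3/2}u^{-1/2}(C_1+3u+C_2u^2),\\
 W_{ad}&=\epsilon_a\epsilon_d\,u^{-3/2}\tau^{-1/2}(C_3+3\tau+C_4\tau^2).
\end{align*}
The sum vanishes only if $C_1=1$ and $C_2=2$. With $\chi_a=Z_a/p_a$ this means $W_{da}=\chi_a\chi_d(p_a+p_d)/(p_d-p_a)$.

Denote $V_{\hat Z}$ by a dot. By \eqref{skew}, $V_{x_a}Z_a=\ip{\hat Z}{\eta_a}$, so that $\dot Z_a=\sum_dZ_dW_{da}$. Together with \eqref{vp} and $\ip{\hat Z}{\eta_c}=0$ this gives a closed system, with indices running over the marked members:
\[
 \dot p_a=\sum_{d\ne a}\chi_d^2(p_a+p_d),\qquad
 \dot\chi_a=\chi_a\sum_{d\ne a}\chi_d^2\,\frac{p_a+p_d}{p_d-p_a}.
\]
It conserves $\Phi=\sum\chi_a^2>0$ and $\Psi=\sum\chi_a^2p_a$, while $\ell=\sum p_a$ satisfies $\dot\ell=\Phi\ell+(m-2)\Psi$. Hence $\ell(e^{t\omega}v)=C+\tilde Ce^{\Phi t}$ for small $t$.

The function $\ell$ is a root of a monic equation with polynomial coefficients. By analyticity $C+\tilde Ce^{\Phi t}$ satisfies this equation for all real $t$, and the coefficients stay bounded along the orbit. So $\tilde C=0$, and $\Phi\ell+(m-2)\Psi=0$ on $\mathcal U$. Along a geodesic, however, $\chi_a^2=\epsilon_a^2p_a$. The last expression therefore has a double pole at $t_a$ with coefficient $(m-1)\epsilon_a^2\ne0$, a contradiction.
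\end{proof}

\subsection{Non-existence}

\begin{thm}\label{noexc}
A Riemannian $\PP$-space has no exceptional ties.
\end{thm}
\begin{proof}
Let $(a,b,c)$ be an exceptional tie. For a function $F$ let $\mathsf H_a,\mathsf H_b,\mathsf H_c$ be the compressions of $\Hess F$ to $E_a,E_b,E_c$, acting on the three arguments of $N$. Put
\[
 \Theta(F)=\ip{(\mathsf H_a-\mathsf H_b)N}N/\ip NN .
\]
If $F$ is a Hamel function, then $\Hess F$ is block diagonal. The symmetry of the third derivatives of $F$ then gives
\[
 \tau^{-1}(\mathsf H_b-\mathsf H_c)N=\bt^{-1}(\mathsf H_c-\mathsf H_a)N=(\mathsf H_a-\mathsf H_b)N .
\]
The three differences add up to zero, while $\tau+\bt+1\ne0$. So \emph{$\Theta$ vanishes on Hamel functions}.

\emph{Step 1: the case of unmarked $a$ and $b$.} Here $p_a-p_b$ is a Hamel function by \eqref{el}, and $p_a/p_b$ is constant along $E_a$ and $E_b$. Since $1/p_a-1/p_b=1$, formula \eqref{hess} gives
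\[
 \Theta(p_a)=\frac{\Theta(p_a)}{p_a}-\frac{\Theta(p_b)}{p_b}=\ip{\grad\log(p_a/p_b)}{\eta_b-\eta_a}.
\]
By Proposition~\ref{shared} the family has at most one marked member $d$. If it exists, \eqref{vp} gives $(\eta_b-\eta_a)(x_d)=C\epsilon_d(\tau-t_d)^{3/2}$ with $C\ne0$, and
\[
 \Theta(p_a)=|\zeta|^2+C\epsilon_d^2(\tau-t_d).
\]
But Proposition~\ref{helm} and \eqref{el} give $\Theta(p_a)'=\ip Z{\eta_a-\eta_b}=-C\epsilon_d^2$. So there is no marked member. Then $p_a$ is a Hamel function and $\zeta=0$. By \eqref{vtau} and \eqref{vp}, $\tau$ is a function on $M$, so that $p_a$ and $p_b$ are linear in $v$.

In every case we may now assume that no member other than $a$ is marked.

\emph{Step 2: $\eta_{ab}=0$ or $\eta_{ba}=0$.} First, no other tie contains both $a$ and $b$. Indeed, $\ker K_a\cap\ker K_b=0$, so such a tie is exceptional with members $a$ and $b$. For its parameter $\tilde\tau$, the functions $\tilde\tau^2$ and $(1-\tilde\tau)^2$ are M\"obius transforms of $\tau^2$ and $\bt^2$. Hence $\tilde\tau$ is rational of degree one in $\tau$, and the top is $c$.

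Next we show that $\Hess p_a(x,y)=0$ for $x\in E_a$ and $y\in E_b$. For unmarked $a$ this follows from Step 1, so let $a$ be marked. We have
\[
 [x,y]=(\tau\bt)^{-1/2}N(x,y,\cdot)-\eta_a(y)x+\eta_b(x)y .
\]
Apply this to $\tau$. Here $V_y\tau=0$, and both $V_x\tau$ and $V_yV_x\tau$ are explicit functions of $\tau$ vanishing at $\frac12$. Therefore $N(x,y,\zeta)=0$. For $F=p_a$ and $F=p_b$ we have $V_yF=-\eta_a(y)F$, whence
\[
 \Hess F(x,y)/F=-V_x(\eta_a(y))-(\bt/\tau)^{1/2}N(x,y,\grad\log F).
\]
The right side is the same for both choices of $F$. As $p_a-3p_b$ is a Hamel function, it vanishes.

Now \eqref{bd} applies with $\alpha=p_a$ and gives
\[
 \sqrt{\tau\bt}\,N(x,y,\eta_{ac})=3(2\tau-1)\,\eta_b(x)\eta_a(y).
\]
Since $\eta_{ac}$ is linear in $\tau$, the polynomial $\sqrt{\tau\bt}\,\eta_b(x)\eta_a(y)$ is a constant multiple of $\tau\bt$. It also has the form $(C_1+C_2\tau^2)(C_3+C_4\bt^2)$, so it is zero.

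\emph{Step 3: $a$ is marked.} Otherwise we may assume by symmetry that $\eta_{ba}=\eta_{ca}=0$. Then $\grad\log p_a=v-\eta_a$, and \eqref{hess} gives $\Hess p_a(x,x)=p_a|v-\eta_a|^2\ne0$. This contradicts the linearity of $p_a$. So every exceptional tie of the family contains its unique marked member $a$. From now on $x=x_a$.

\emph{Step 4: we may assume $\eta_{ab}=\eta_{cb}=0$ and $\eta_{ca}=0$.} The family $1/\tau$ has a tie $(a,\tilde b,c)$. The differences $\eta_{ca}-\eta_{ba}$ and $\eta_{ca}-\eta_{\tilde ba}$ are non-zero multiples of $\tau^{3/2}$ and $\tau^{-1/2}$. So $\eta_{ba}$ and $\eta_{\tilde ba}$ do not both vanish. By Step 2, exchanging the families if necessary, $\eta_{ab}=\eta_{cb}=0$.

Then $\mu_c$ is constant along $E_b$ and $E_c$, hence along their brackets. These brackets have a non-zero component in $E_a$. So $\eta_{ca}=0$ will follow if there is no tie $(b,c,e)$ with $e\ne a,b,c$.

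Suppose such a tie is exceptional. Since $\bt\in\ker K_b\cap\ker K_c$ and $\mu_c>\mu_b$, its top is $c$ and its family is $\bt$ or $1/\bt$. As $\eta_{ba}\ne\eta_{ca}$, this family has $a$ as a member, by Proposition~\ref{famvar}(3). So it is our family, contrary to Step 3.

Suppose the tie is regular. Then $s=\log\bt$, and \eqref{regvar} says that $\psi+\eta_e(x)f$ lies in $\spn(\bt,\bt\log\bt,\bt^{1\pm2\beta_e})$, where $\pm2\beta_e\notin\{0,1,2\}$. For $f=\tau^{3/2}$, however, it is a polynomial of degree at most three with $\tau^2$-coefficient $3\epsilon\ne0$. This is impossible.

\emph{Step 5: the contradiction.} Put $\theta=\epsilon p_a^{-1/2}$, and note that $\delta h=-\frac12\psi''$. By Proposition~\ref{famvar} and Step 4, the functions $p_a,p_b,h$ are constant along $E_b$, and
\[
 V_xp_a=0,\qquad V_xp_b=\theta(p_a+p_b),\qquad V_xh=-\tfrac32\theta p_a,\qquad\eta_b-\eta_a=\zeta-\epsilon\tau^{3/2}x .
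\]
The function $q=\ip{\eta_{ac}}\zeta$ is linear in $\tau$, and $V_\zeta h=q'$. The function $G=V_x\theta-\epsilon^2\tau^2$ lies in $\spn(1,\tau^2)$, because $V_x\epsilon\in\Pi_a$. From \eqref{hess} we obtain
\begin{gather*}
 \Theta(p_a)=-p_aq,\qquad\Theta(h)=q'-\tfrac32p_aG,\\
 \Theta(p_b)=(p_a+p_b)(G+\epsilon^2\tau)-p_b(q+|\zeta|^2).
\end{gather*}
By \eqref{el}, $p_a+2h$ and $p_a-3p_b$ are Hamel functions. The first gives $3G=2\tau q'-q$, so $q$ and $G$ are constant. The second gives
\[
 \bt q=3(2\tau-1)(G+\epsilon^2\tau)-3\tau(q+|\zeta|^2).
\]
The coefficient of $\tau^2$ yields $\epsilon=0$, contrary to Step 3.
\end{proof}

\section{Regular ties}\label{sec:reg}

By Theorem~\ref{noexc} all ties are regular. We call a tie \emph{rigid} if none of its branches is marked.

\subsection{Tied branches}

Call $c$ a \emph{satellite} of $a$ if $(a,a,c)$ is a tie. Choose a parameter $\tau$ in which $\mu_a=0$. Then $\sigma_c=d\tau/ds$ is a quadratic polynomial with two distinct roots in $\mathbb CP^1$, and we scale its discriminant to $1$. We have
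\[
 \mu_c=-\tfrac34\sigma_c^{-2},\qquad\Omega_z=\sigma_c^{1/2}\cdot\text{const},\qquad\Pi_c=\sigma_c^{-1/2}\mathcal Q_c ,
\]
where $\mathcal Q_c$ is spanned by the squares of the two linear factors of $\sigma_c$. A non-zero element of $\mathcal Q_c$ vanishes to order $0$ or $2$ at each root of $\sigma_c$.

\begin{prop}\label{sat}
Let $c\ne e$ be satellites of $a$, and let $q\in\mathcal Q_c$ and $\tilde q\in\mathcal Q_e$ be non-zero.
\begin{enumerate}
\item The branches $c$ and $e$ are not tied.
\item $\sigma_eq\ne\sigma_c\tilde q$.
\item If $\sigma_c$ and $\sigma_e$ have a common root, then $q\tilde q\ne\sigma_c\sigma_e$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Take $\sigma_c=\tau$. A tie would give $(\mu_c-\mu_e)^{-1/2}\in\ker K_c$, so that $\tau^2\sigma_e^2/(\tau^2-\sigma_e^2)$ is a Laurent polynomial. Then both $\tau\pm\sigma_e$ are monomials. Hence $\sigma_e$ is proportional to $\tau$ and $\mu_e=\mu_c$, which is false.

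(2) Suppose equality holds. At a root of $\sigma_c$ that is not a root of $\sigma_e$, $q$ has a double zero and $\tilde q$ a simple one. By symmetry $\tilde q$ has a double zero elsewhere, which is too many.

(3) Suppose equality holds. Each of $q$ and $\tilde q$ has a simple zero at one of the two roots that are not common. One of them also has a double zero at the common root, which is again too many.
\end{proof}

\begin{prop}\label{pair}
Let $a\ne b$ occur in a tie with parameter $s$, and let $w\in E_d$, $d\ne a,b$. Then $\zeta=\eta_a(w)-\eta_b(w)$ is constant in this parameter, and it vanishes unless $\mu_d=0$. For a tie $(a,a,b)$ it always vanishes.
\end{prop}
\begin{proof}
By \eqref{regvar},
\begin{equation}\label{zf}
 \zeta\,\Pi_d\subset\spn(1,s,e^{\pm2\beta_as},e^{\pm2\beta_bs}).
\end{equation}
If $\mu_d$ is constant, the first claim follows by looking at $\zeta^2$. If moreover $\mu_d=0$ and $\kappa_b=4\kappa_a$, the terms with $s$ in \eqref{regvar} cancel, so $\zeta=0$.

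Now let $\mu_d$ be non-constant. Then no tie contains $d$ together with two distinct branches of constant eigenvalue, so \eqref{cod} applies in both cases below.

For a tie $(a,b,c)$ write $\Gamma_a=\gamma_aN$, and so on, and contract \eqref{cod} with $N(x,y,z)$. The terms with $\Omega_w$ drop out because they are skew, and we get
\[
 \gamma_a(\eta_b-\eta_c)(w)=\gamma_b(\eta_c-\eta_a)(w).
\]
By cyclic symmetry all three differences are non-zero constant multiples of $\zeta$. Then \eqref{zf} for the three pairs gives $\zeta\,\Pi_d\subset\spn(1,s)$. If $\zeta\ne0$, this implies $\mu_d=0$, a contradiction.

For a tie $(a,a,b)$ take $x,y\in E_a$ and $z\in E_b$. The left side of \eqref{cod} is
\[
 2\eta_a(w)\Omega_z-2\eta_a(z)\Omega_w+[\Omega_z,\Omega_w].
\]
The vector $\Gamma_xy-\Gamma_yx$ lies in the satellites of $a$. By Proposition~\ref{sat}(1), only its components in $E_b$ and $E_d$ contribute to the right side. Contract with $\Omega_z$ and sum over an orthonormal basis of $E_b$. The skew terms drop out again, and
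\[
 \zeta\sum_z|\Omega_z|^2=\sum_z\ip{\Omega_z}{\Omega_w}\,(\eta_a-\eta_d)(z).
\]
If $\zeta\ne0$, then $d$ is a satellite of $a$ and $\sigma_b^{1/2}\zeta\in\sigma_d^{1/2}\Pi_b$. This contradicts Proposition~\ref{sat}(2).
\end{proof}

\subsection{Rigid ties}

\begin{prop}\label{rigid}
If there is a rigid tie, then $M$ is locally symmetric or warped.
\end{prop}
\begin{proof}
Assume that $M$ is neither, and consider the rigid ties with a given parameter $s$.

\emph{Step 1: Hamel functions.} For a branch $a$ of such a tie put $\alpha_a=|\kappa_a|^{1/2}|ds/dt|$. Let $b$ be another branch of the tie and $\xi=\eta_a+\eta_{ba}$. The function $\delta s+\xi(w)f$ differs from the left side of \eqref{regvar} for $e=a$ by an element of $\ker K_a$. By Proposition~\ref{pair}, it differs from that for $e=b$ by an element of $\ker K_b+\mathbb Rs$. So it equals $-s\,\delta\kappa_a/2\kappa_a$ up to a constant. In arc length this means $\delta\alpha_a=-(\alpha_a\xi(w)f)'$. Thus
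\begin{equation}\label{alpha}
 \alpha_a\text{ is a Hamel function},\qquad\grad\log\alpha_a=v-\eta_a-\eta_{ba}.
\end{equation}

\emph{Step 2: frequencies.} Choose $b$ with $|\kappa_b|$ maximal among the branches of these ties. Let $T$ be the set of branches $e\ne b$ sharing such a tie with $b$. Suppose that a Jacobi field $\xi$ satisfies
\begin{equation}\label{freq}
 r^\circ(\xi;x,y)=\pm(\mu_e-\mu_b)\xi(x)\xi(y)\qquad(e\in T,\ x\in E_e,\ y\in E_b).
\end{equation}
We claim that $\xi$ vanishes on $E_b$ or on all $E_e$, $e\in T$.

Indeed, let $e^{\beta s}$ occur in the $b$-component of $\xi$ and $e^{\gamma s}$ in an $e$-component. As $r^\circ$ is constant, $e^{(\beta+\gamma)s}$ occurs in an $e'$-component, where $(e,b,e')$ is a tie. This tie is rigid by Proposition~\ref{marked}. Also $e'\ne b$, since otherwise $\kappa_e=4\kappa_b$. So $e'\in T$, and iteration produces infinitely many exponents, which is absurd.

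By \eqref{alpha} and \eqref{bd}, the field $\xi=v-\grad\log\alpha_b$ satisfies \eqref{freq}. Its components are $\eta_{eb}$ in $E_b$ and $\eta_{be}$ in $E_e$. So for some branch $a$ of these ties, $\alpha=\alpha_a$ satisfies $\grad\log\alpha=v-\eta_a$.

\emph{Step 3: $\alpha$ is constant.} Put $P=\grad\alpha$ and $\mathsf H=\Hess\alpha$. By \eqref{hess} and Proposition~\ref{helm}, $\mathsf H$ acts on $E_a$ as the scalar $k=|P|^2/\alpha$, which is a first integral. For a unit $x\in E_a$ and $w\perp E_a$ we compute
\[
 \alpha(V_x\mathsf H)(x,w)=\mathsf H(P,w)-kP(w),\qquad\alpha(V_w\mathsf H)(x,x)=2\mathsf H(P,w)-kP(w).
\]
These are equal, so $\mathsf HP=0$ and $|P|$ is a function on $M$. Let $Y$ be the gradient of $-\log|P|$ on $M$. Then $\alpha'=-2Y(v)\alpha$. For a Hamel function \eqref{comm} gives $H_w\alpha=\frac12V_w(\alpha')$, and so
\[
 H_wP=-P(w)Y-Y(v)\mathsf Hw-Y(w)P .
\]
Taking $w=v$ and pairing with $P$, we get $Y\perp P$.

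Let $U\subset T_pM$ be the span of the values of $P$. It contains $P$ and $\operatorname{im}\mathsf H\supset E_a$, so its rank is at least two. The last formula says that $S(w,x)=-\ip wx\,Y$. As $Y$ is a gradient orthogonal to $U$, it is parallel in $U^\perp$ along $U$. If $Y\ne0$, then $M$ is warped. Hence $Y=0$, so $\alpha'=0$ and $s$ is an affine function of arc length.

Now $H\alpha_e=\frac12V(\alpha_e')=0$ for every branch $e$ of our ties. So the infinitesimal holonomy algebra annihilates $\alpha_e$, and on a dense open set this is the local holonomy algebra \cite[II.10]{KN}. It acts irreducibly, since a product is warped. By the Berger-Simons theorem \cite{Sim}, an irreducible holonomy group is transitive on the unit sphere unless the space is locally symmetric. Thus $\alpha_e$ is constant. We conclude that every branch $e$ of every rigid tie has constant $\mu_e$ and $\eta_e=0$. Call these branches rigid.

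\emph{Step 4: the other branches.} If $e$ is rigid and $d\ne e$ is not tied to it, then $\eta_{de}\ne0$. Otherwise \eqref{cod}, with unit vectors $x=z\in E_e$ and $y=w\in E_d$, would read $1=0$.

There is a non-rigid branch $d$ that is not tied to any rigid one. If all ties are rigid, take any $d$ with $\mu_d'\ne0$, which exists as $\nabla R\ne0$. Otherwise take a tie $(a,a,d)$ with $d$ marked, so that $d$ is tied to $a$ only. If $a$ were tied to a branch $e$ in a rigid tie, Proposition~\ref{pair} would give $\eta_{de}=\eta_{ae}=0$, which we have just excluded.

For this $d$, the field $\xi=\eta_d$ satisfies \eqref{freq}, by \eqref{eis2} and \eqref{rcirc}. But it vanishes on no rigid branch, contrary to Step 2.
\end{proof}

\subsection{Ties with a marked branch}

\begin{prop}\label{killing}
If there are ties, but none is rigid, then $M$ is warped or a Killing quotient.
\end{prop}
\begin{proof}
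By Proposition~\ref{marked} every tie has the form $(a,a,c)$ with $c$ marked. Fix one, and let $z$ be a unit vector in $E_c$. The branches tied to $a$ are its satellites $e$. They are one-dimensional, and we write $\Omega_e$ for their skew forms on $E_a$.

\emph{Step 1: $\eta_{dc}=0$ for all $d$.} By Proposition~\ref{pair} we may assume that $d$ is not a satellite of $a$. Then
\[
 \sum_e(\mu_a-\mu_e)\,\eta_{de}\,\Omega_e=0 .
\]
For $d=a$ this holds because $\mu_a$ is constant along $[E_a,E_a]$, and for $d\ne a$ it is \eqref{eis2}. The terms are constant skew forms times the rational differentials $q_e\sigma_e^{-2}d\tau$, with $q_e\in\mathcal Q_e$. If $\eta_{dc}\ne0$, the $c$-term has a double pole. So $\ip{\Omega_c}{\Omega_e}\ne0$ for a satellite $e\ne c$ such that $\sigma_e$ and $\sigma_c$ have a common root.

On the other hand, apply \eqref{eis} to $r(x;z,w)$, with unit vectors $x\in E_a$ and $w\in E_e$. By \eqref{eta}, \eqref{rcirc} and Proposition~\ref{pair}, it reads
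\[
 \ip{\Omega_cx}{\Omega_ex}=-3\,\eta_a(z)\eta_a(w).
\]
This contradicts Proposition~\ref{sat}(3).

\emph{Step 2: the form $\omega$.} Put $3\alpha^2=|\mu_c-\mu_a|$. By \eqref{eta}, Step 1 and Proposition~\ref{pair}, $\grad\log\alpha=v-\eta_c$. Together with Step 1 this shows that the vertical derivative of $\alpha z$ is skew. So $\alpha z=\omega v$ for a $2$-form $\omega$ on $M$. On $\{v,z\}^\perp$ we have $\omega=-\alpha\Omega_c$, extended by zero outside $E_a$. In particular $\operatorname{rk}\omega\ge4$.

For $U=\operatorname{im}\omega$ we get $U\cap v^\perp=E_c\oplus\operatorname{im}\Omega_c$. If $\omega$ is degenerate, then $M$ is warped by Proposition~\ref{warped}. Otherwise $a$ and $c$ are the only branches and $\eta_a=0$. Then $V_w\mu_a=H_w\mu_a=0$ for all $w\perp v$. So $\mu_a$ is a constant $\kappa$, and \eqref{kk1} holds.

\emph{Step 3: the space form.} With $\lambda=-\alpha'/2\alpha$ we have $(\nabla_v\omega)v=-2\lambda\,\omega v$. The components of $\omega v$ are coprime, so $\lambda$ is a $1$-form. It is closed by Proposition~\ref{helm}, because $\grad\log\alpha$ is a Jacobi field. Write $\lambda=d\log\phi$.

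The two sides of \eqref{kk2} agree for $w=x$, so they differ by a $3$-form. Since $\Omega_c'=\lambda(v)\Omega_c$, they also agree for $w=v$ and $x,y\perp v,\omega v$. The spans of such triples contain an open set of $3$-planes, because $\omega$ has a kernel on every $3$-plane. This proves \eqref{kk2}.

It follows that $\omega/\phi$ is closed, so we can form $\tilde g$ with $\omega=\frac12\phi\,dA$. Let $e^0=\phi(dx^0+A)$. By \eqref{kk1} and \eqref{kk2}, the curvature forms of $\tilde g$ differ from those of constant curvature $\kappa$ only in the entries $(0,i)$, by terms $e^0\wedge S_i$ with $S_i$ horizontal. The horizontal part of the second Bianchi identity is $\omega\wedge S_i=0$. As $\operatorname{rk}\omega\ge4$, we get $S_i=0$.
\end{proof}

\section{The classification}

It remains to treat the case in which the eigenspaces of the Killing tensor $R_v$ form an integrable net.

\begin{prop}\label{noties}
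If there are no ties, then $M$ is warped, has constant curvature, or has a Levi-Civita metric with curvature as in Theorem~\ref{sep}(1).
\end{prop}
\begin{proof}
Write $d\to a$ if $\eta_{da}\ne0$. For distinct $a,b,d$, equations \eqref{eis2} and \eqref{rcirc} give
\begin{equation}\label{arrow}
 \eta_d(x)\eta_d(y)=\eta_d(x)\eta_a(y)+\eta_d(y)\eta_b(x)\qquad(x\in E_a,\ y\in E_b).
\end{equation}
So $d\to a\to b$ implies $d\to b$. If $\dim E_a\ge2$, then \eqref{arrow} also holds for $d=a$, and it excludes $a\to b\to a$.

Choose a class $I$ of branches, any two of them joined by arrows in both directions, which receives no arrow from outside. Put $F=\bigoplus_{a\in I}E_a$. By \eqref{arrow}, the component $\eta$ of $\eta_a$ orthogonal to $F$ is the same for all $a\in I$. With $u=v-\eta$, sections $x,y$ of $F$ satisfy
\[
 V_xy\equiv-\ip xy\,u,\qquad V_wy\equiv0\quad(w\perp F)\qquad\bmod F .
\]
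We claim that $U=F\oplus\mathbb Ru$ does not depend on $v$. For a unit section $y$ of $F$ and a field $w\perp y$ we have
\[
 -V_wu\equiv V_wV_yy=V_yV_wy+V_{[w,y]}y\equiv0\quad\bmod U .
\]
This covers all directions, except the direction $x$ when $F=E_a=\mathbb Rx$. In that case let $w\in E_d$, $d\ne a$. Then $\Hess\mu_a(x,w)=0$, since $V_x\mu_a=0$ and $V_wx=0$. Also $\ip{(V_xR_v)u}w=0$, since $\eta_{da}=0$. Differentiating $\grad\mu_a=2(\mu_a-R_v)u$ along $x$ now gives $V_xu\perp w$, and so $V_xu\in F$. This proves the claim.

If $F\ne v^\perp$, then $M$ is warped by Proposition~\ref{warped}. If there is only one branch, the curvature is constant. Otherwise all branches are one-dimensional and all arrows are present. We apply Theorem~\ref{sep}. In a composition the metric coefficients of the coordinates $\boldsymbol y$ do not depend on the coordinates $\boldsymbol x_i$, so some arrow would be missing. Hence the coordinates are elliptic. The operator $L$ can be chosen semialgebraically in $R$, so it is smooth after shrinking.

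The eigenlines of $L_v$ are parallel along geodesics, so $[L_v,(\nabla_vL)_v]=0$. This is an algebraic identity, valid for all $v$. For generic $v\perp e_i$, the vector $e_i$ is a simple eigenvector of $L_v$. Thus $(\nabla_vL)e_i\equiv\xi_iv$ modulo $e_i$, where $\xi_i$ is independent of $v$ by linearity. This means that $D(v)=\nabla_vL-v\odot\xi$ is diagonal for all $v$. For generic $v$ the commutation now says that $D(v)v\in\spn(v,Lv)$, that is, $D(v)\in\spn(\mathrm{Id},L)$. Hence there are $1$-forms $\ell$ and $m$ with
\[
 \nabla_vL=\ell(v)L+m(v)\,\mathrm{Id}+v\odot\xi .
\]
With $Tv=\nabla_v\xi-\ell(v)\xi$, the Ricci identity reads
\[
 [R(e_i,e_j),L]=d\ell(e_i,e_j)L+(dm-\ell\wedge m)(e_i,e_j)\,\mathrm{Id}+e_j\odot Te_i-e_i\odot Te_j .
\]
As $R$ is diagonal, the left side is a multiple of $e_i\odot e_j$. The entries $(j,k)$, $k\ne i,j$, show that $T$ is diagonal. The diagonal entries then give $d\ell=0$ and $dm=\ell\wedge m$. Write $\ell=-d\log f_1$ and $f_1m=-df_2$. Then $f_1L+f_2\,\mathrm{Id}$ satisfies \eqref{sckt}.
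\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{noexc} and Propositions \ref{rigid}, \ref{killing} and \ref{noties}, every non-empty open subset of a $\PP$-space contains one that is of type (1), (2) or (3), or is warped. In the last case it is of type (4), by Proposition~\ref{examples}. The converse follows from the same proposition, since $[R_v,R_v']=0$ is a closed condition.
\end{proof}

Induction on the dimension gives the following.

\begin{cor}
Near generic points, the $\PP$-spaces of dimension at least two are exactly the spaces obtained from surfaces and from metrics of types (1)--(3) by repeating the substitution $(B\times_\phi\mathbb R,\,N)\mapsto B\times_\phi N$.
\end{cor}

\section{Application to homogeneous spaces}

\begin{cor}
A $\PP$-space whose curvature operator has constant eigenvalues is locally symmetric. In particular, every locally homogeneous or curvature homogeneous $\PP$-space is locally symmetric.
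\end{cor}
\begin{proof}
We use induction on the dimension, the case of surfaces being clear. By continuity it suffices to treat the cases obtained above.

Consider a Levi-Civita metric $\sum h_i^2(dx^i)^2$ as in Proposition~\ref{noties}. Up to non-zero factors, the components of $\nabla R$ are the derivatives of the $K_{ij}$ and the terms on the right side of the Bianchi identity
\[
 \partial_kK_{ij}=(K_{jk}-K_{ij})\,\partial_k\log h_i+(K_{ik}-K_{ij})\,\partial_k\log h_j\qquad(i,j,k\text{ distinct}).
\]
Here $2\partial_k\log h_i=X_k'/(X_k-X_i)$, so the Gaudin form of $K_{ij}$ makes the two terms equal. As the $K_{ij}$ are constant, $\nabla R=0$.

For a Killing quotient, the constancy of the scalar curvature makes $|\omega|^2=\sum\omega_{ij}^2$ constant. By \eqref{kk2} its derivative along $\lambda$ is $-2|\lambda|^2|\omega|^2-4|\omega\lambda|^2$. So $\lambda=0$ or $\omega=0$. In both cases $\nabla\omega=0$, and hence $\nabla R=0$.

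For $B\times_\phi N$ the curvature operator has three blocks. They are the curvature operator of $B$, the operator $S=-\nabla d\phi/\phi$ acting on $TB\otimes TN$, and $(\mathcal R^N-|d\phi|^2)/\phi^2$. By induction $N$ and $B\times_\phi\mathbb R$ are locally symmetric, and in particular $S$ is parallel on $B$. If $\mathcal R^N$ has two distinct eigenvalues, then $\phi$ is constant and we are done. Otherwise the third block is a constant $k$, and differentiating it gives $(S-k)\nabla\phi=0$. The only Jacobi eigenvalue that does not come from $B\times_\phi\mathbb R$ is $k+\ip{(S-k)v_B}{v_B}$. It is constant along geodesics, because the acceleration of their projections to $B$ is proportional to $\nabla\phi$. So $R_v'=0$ for all $v$, and $\nabla R=0$.
\end{proof}

\section{Outlook}

Like the classifications in \cite{BV,IP}, ours is local and holds on a dense open set. It would be interesting to know how pieces of different types can be joined, and which closed manifolds carry such metrics. Another question concerns indefinite signature. Positivity entered the proof of Theorem~\ref{noexc} at several points, and we do not know whether exceptional ties occur for pseudo-Riemannian metrics.

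\end{document}
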